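\documentclass[reqno,12pt]{amsart}

\usepackage{amsthm,amsmath,amssymb,amsfonts}
\def\R{\mathbb R}
\def\RP{\mathbb{RP}}
\def\F{\mathcal F}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{lemA1}{Lemma A.1}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title[Zoll families without Nash--Moser]{Zoll families of minimal hypersurfaces without the Nash--Moser theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Ambrozio, Marques and Neves: every smooth odd function on the sphere is the initial velocity of a conformal deformation of the round metric through metrics with Zoll families of minimal hypersurfaces. The proof rests on the Implicit Function Theorem in Banach spaces, and needs neither the Nash--Moser theorem nor pseudodifferential operators. It also covers nonconformal variations and Guillemin's theorem on the two-sphere.
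\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we give an elementary construction of metrics on the sphere that have a minimal hypersphere tangent to every tangent hyperplane. The model is the unit sphere $(S^n,can)$ with its equators $\Sigma_v=S^n\cap v^\perp$, $v\in S^n$, whose common area we call $\omega$. Following \cite{AMN}, a smooth family of embedded $(n-1)$-spheres in $S^n$, parametrized by $\RP^n$, is a \emph{Zoll family} if each hyperplane of each $T_xS^n$ is the tangent space at $x$ of exactly one member. Let $\mathcal Z'$ be the set of smooth metrics on $S^n$ that admit a Zoll family whose members are minimal and have area $\omega$.

\begin{thmA}
Let $n\geq 2$. There are a neighborhood $W$ of zero in the space of smooth odd functions on $S^n$ and a smooth map $\lambda:W\to\mathcal Z'$, with values conformal to $can$, such that
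$$
\lambda(0)=can\quad\text{and}\quad D\lambda(0)\cdot\psi=2\psi\,can.
$$
In particular, for each smooth odd function $\dot\rho$ there is a smooth path $e^{2\rho(t)}can$ in $\mathcal Z'$, defined for $t$ near zero, with $\rho(0)=0$ and $\rho'(0)=\dot\rho$.
\end{thmA}

For $n=2$ the first nonround examples are due to Zoll \cite{Zol}. Funk \cite{Fun} saw that $\dot\rho$ has to be odd, and Guillemin \cite{Gui} proved Theorem A. For $n\geq3$ it is the main theorem of Ambrozio, Marques and Neves \cite{AMN}.

Both proofs use the Nash--Moser theorem. The one in \cite{AMN} needs a refinement of Hamilton's theorem with quadratic error \cite{Ham}, and tame estimates for the inverses of a family of pseudodifferential operators. The method has since been made equivariant \cite{AG} (see also \cite{Lan}). On surfaces, Nash--Moser can be avoided by the twistor method of LeBrun and Mason \cite{LM} (see also \cite{BP}). We know of no earlier proof that avoids it when $n\geq 3$.

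We deduce Theorem A from the following statement, in which an arbitrary metric near $can$ is corrected by a conformal factor.

\begin{thmB}
Let $n\geq2$. There are a neighborhood $V$ of zero in the space of smooth symmetric two-tensors on $S^n$ and a smooth map $f:V\to C^\infty(S^n)$, with $f(0)=0$, such that
$$
(1+f(\gamma))^{\frac{2}{n-1}}(can+\gamma)\in\mathcal Z'\quad\text{for all }\gamma\in V.
$$
Moreover $Df(0)\cdot\gamma=0$ whenever $\int_{\Sigma_v}\tr_{\Sigma_v}\gamma=0$ for all $v\in S^n$.
\end{thmB}

The proof goes as follows. A Lyapunov--Schmidt reduction leaves one scalar equation $a=\omega$, where $a(v)$ is the area of a hypersurface near $\Sigma_v$ that is minimal up to $n$ Lagrange multipliers. We apply a high power of $L=1-\Delta$ to this equation and find that
$$
L^{p+q}(a-\omega)=KL^pf+R,
$$
where the linear operator $K$ and the remainder $R$ involve only $2p$ derivatives of $f$. The reasons are that area is linear in $1+f$, and that $2k$ derivatives of a critical value involve only $k$ derivatives of the critical point. Next, a change of variables that turns any two of the hypersurfaces into equators gives a right-inverse of $K$. The equation then becomes a fixed point problem for a map that \emph{gains} derivatives. Besides calculus in Banach spaces, we use only standard linear elliptic theory and the eigenvalues of the round Funk transform. No tame estimate is needed.

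Several ingredients are borrowed. Section \ref{sec.graphs} is a version of White's reduction \cite[Theorem 3.2]{Whi} and of the variational constraint of \cite{AMN}. Composing with a dual Funk transform to get a right-inverse, and correcting general variations conformally, are ideas used in \cite{AMN}. The fact about critical values is known in physics as Wigner's $2n+1$ rule \cite{Gon}, and the change of variables is a form of Kuranishi's trick \cite{Hor1}. In other problems, Nash--Moser iteration was replaced by a fixed point argument by G\"unther \cite{Gun}, who also first applies an elliptic operator to the equation, and with paradifferential calculus by H\"ormander \cite{Hor2} and Alazard and Shao \cite{AS}.

Theorem B also gives the nonconformal result \cite[Theorem E]{AMN}:

\begin{thmC}
Let $n\geq2$, and consider the space of smooth tensors $h=\psi\,can+\mathcal L_Xcan+\overline h$, with $\psi$ an odd function, $X$ a vector field and $\overline h$ transverse-traceless. There is a smooth map $\lambda$ from a neighborhood of zero in this space to $\mathcal Z'$ with $\lambda(0)=can$ and $D\lambda(0)\cdot h=h$.
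\end{thmC}

As in \cite{Ham}, a map between Fr\'echet spaces is $C^j$ if its directional derivatives up to order $j$ exist and are jointly continuous, and smooth if it is $C^j$ for all $j$. Between Banach spaces, $C^j$ has its usual meaning.

\section{Graphs over the equators}\label{sec.graphs}

\subsection{Counting derivatives}
Fix $n\geq 2$ and the integers
$$
q=5n,\qquad p=20n,\qquad k=p+q,\qquad l_0=3k.
$$
Let $E_l$ be the Banach space of pairs $z=(\gamma,f)$, where $\gamma$ is a $C^{l+2k}$ symmetric two-tensor and $f$ is a $C^l$ function on $S^n$. Let $U$ be a small open ball about zero in $E_{l_0}$, and put $U_l=U\cap E_l$ for $l_0\leq l\leq\infty$. We shall shrink $U$ finitely many times, always independently of $l$. Each $z\in U$ defines a metric
$$
g_z=(1+f)^{\frac2{n-1}}(can+\gamma),
$$
whose area element on hypersurfaces is $(1+f)\,dA_{can+\gamma}$.

We recall two facts of calculus, for compact manifolds $M$, $N$ and integers $i,j\geq0$ (see \cite{Irw} and \cite[Section 2.4]{AMR}).
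\begin{itemize}
\item[(C1)] Composition $C^{i+j}(N)\times C^i(M,N)\to C^i(M)$ is a $C^j$ map. In particular, evaluation $C^j(N)\times N\to\R$ is $C^j$.
\item[(C2)] If $O$ is open in a Banach space, a $C^{i+j}$ function on $O\times M$ defines a $C^j$ map $O\to C^i(M)$.
\end{itemize}

\begin{definition}
A family of maps $\Psi_z$, $z\in U$, from a compact manifold $M$ to a finite-dimensional manifold has \emph{loss $r$} if $(z,m)\mapsto\Psi_z(m)$ is $C^{l-r}$ on $U_l\times M$ for every $l\geq l_0$.
\end{definition}

By (C1), $f$ and the derivatives of $\gamma$ of order at most $2k$ have loss $0$. Loss $r$ is preserved by products, compositions, passage to implicit or inverse functions, and integration over the fibers of a fixed compact bundle. Differentiation in $m$ raises the loss by one. Every family below has loss at most $2k$. By (C2), shrinking $U$ therefore makes $\Psi_z$ as close to $\Psi_0$ in $C^k$ as we wish. We often omit the subscript $z$.

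\subsection{Reduction to one equation}
Let $T_1S^n=\{(y,v):v\in S^n,\ y\in\Sigma_v\}$ and
$$
G_v(y,t)=\sqrt{1-t^2}\,y+tv,\qquad (y,v)\in T_1S^n,\quad |t|<1.
$$
The graph of a small function $\varphi$ on $\Sigma_v$ is the set of points $G_v(y,\varphi(y))$. Let $A_v(z,\varphi)$ be its area in the metric $g_z$, and define the Euler--Lagrange operator $H_v$ by
$$
D_\varphi A_v(z,\varphi)\cdot\dot\varphi=\int_{\Sigma_v}H_v(z,\varphi)\,\dot\varphi\,dy .
$$
The graph is minimal if and only if $H_v(z,\varphi)=0$. A function on $\Sigma_v$ is \emph{balanced} if it is $L^2$-orthogonal to the linear functions.

\begin{lem}\label{lem.u}
There is a function $u=u_z$ on $T_1S^n$ of loss $2$, with $u_0=0$ and $u(y,-v)=-u(y,v)$, such that $u(\cdot,v)$ is balanced and $H_v(z,u(\cdot,v))$ is a linear function for every $v$.
\end{lem}

\begin{proof}
Fix $(y_0,e)\in T_1S^n$ and $\alpha\in(0,1)$. Let $\Pi$ be the orthogonal projection onto the balanced functions on $\Sigma_e$. For $Q\in O(n+1)$ consider the equation
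\begin{equation}\label{eq.LS}
\Pi H_e(Q^*z,\varphi)=0
\end{equation}
for a small balanced $\varphi\in C^{2,\alpha}(\Sigma_e)$. The expression $H_e(Q^*z,\varphi)$ is affine in $\nabla^2\varphi$. Its coefficients are smooth functions of $Q,y,\varphi,\nabla\varphi$ and of the $1$-jet of $z$ at $QG_e(y,\varphi(y))$. By (C1) with $i=1$, it is a $C^{l-2}$ function of $(z,Q,\varphi)$, $z\in U_l$, with values in $C^{0,\alpha}$. At $z=0$, $\varphi=0$ it vanishes, and its $\varphi$-derivative is the Jacobi operator $-\Delta_{\Sigma_e}-(n-1)$. This is an isomorphism between the balanced subspaces of $C^{2,\alpha}$ and $C^{0,\alpha}$.

By the Implicit Function Theorem and the compactness of $O(n+1)$, if $U$ is small then \eqref{eq.LS} has a unique solution $\varphi(z,Q)$ in a fixed small ball, and the $\varphi$-derivative is invertible at this solution. The same theorem, applied at each point of $U_l\times O(n+1)$, shows that $\varphi(z,Q)$ is $C^{l-2}$ on that set.

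Put $u(Qy,Qe)=\varphi(z,Q)(y)$. Then $u(\cdot,v)$ is the only small balanced function on $\Sigma_v$ for which $H_v$ is linear. Hence $u$ is well defined, and it is odd in $v$ because $G_{-v}(y,-t)=G_v(y,t)$. Finally $u(Qy_0,Qe)$ is $C^{l-2}$ in $(z,Q)$, and $Q\mapsto(Qy_0,Qe)$ is a submersion onto $T_1S^n$. So $u$ has loss $2$.
\end{proof}

Let $\Sigma_v(z)=\Sigma_{-v}(z)$ be the graph of $u(\cdot,v)$, and let
$$
a(v)=a_z(v)=A_v(z,u(\cdot,v))
$$
be its area. The function $a$ is even and has loss $3$.

Fix a smooth even function $\chi$, supported in $(-\frac12,\frac12)$ and equal to $1$ on $[-\frac14,\frac14]$. We extend any function $c$ on $T_1S^n$, in particular $u$, to $S^n\times S^n$ by setting $c(G_v(y,t),v)=\chi(t)c(y,v)$ and $c(\pm v,v)=0$. We may assume $|u|<\frac14$. Then $\Sigma_v(z)$ is the zero set of $\theta(\cdot,v)$, where
$$
\theta(x,v)=\langle x,v\rangle-u(x,v).
$$
Since $u$ is small in $C^1$, neither $\nabla_x\theta$ nor $\nabla_v\theta$ vanishes where $|\langle x,v\rangle|\leq\frac12$. On that set we put $\nu=\nabla_x\theta/|\nabla_x\theta|$, which has loss $3$.

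\begin{prop}\label{prop.criterion}
If $z\in U_\infty$ and $a_z\equiv\omega$, then $g_z\in\mathcal Z'$.
\end{prop}

\begin{proof}
Fix $v$ and write $H_v(z,u(\cdot,v))=\langle\cdot,\eta\rangle$ with $\eta\perp v$. Take a curve $v(s)$ with $v(0)=v$ and $v'(0)=\eta$. For small $s$, $\Sigma_{v(s)}(z)$ is the graph of a function $\varphi_s$ on $\Sigma_v$. Differentiating $\theta(G_v(y,\varphi_s(y)),v(s))=0$ at $s=0$ gives $\dot\varphi(y)=-\langle y,\eta\rangle+O(\|u\|_{C^1}|\eta|)$. Therefore
$$
0=da_v(\eta)=\int_{\Sigma_v}\langle y,\eta\rangle\,\dot\varphi\,dy=-\Big(\frac\omega n+O(\|u\|_{C^1})\Big)|\eta|^2 .
$$
As $U$ is small, $\eta=0$ and $\Sigma_v(z)$ is minimal.

The map $(y,v)\mapsto(x,\nu(x,v))$, where $x=G_v(y,u(y,v))$, is $C^1$-close to the identity of $T_1S^n$, so it is a diffeomorphism. Changing the sign of $v$ fixes $x$ and changes the sign of $\nu$. Thus $\{\Sigma_v(z)\}_{[v]\in\RP^n}$ is a Zoll family.
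\end{proof}

\section{Higher derivatives of the area}

Let $X_1,X_2,\dots$ be the rotation fields $x_\alpha\partial_\beta-x_\beta\partial_\alpha$, $\alpha<\beta$, on $S^n$, which we also regard as skew-symmetric matrices. They span a Lie algebra, $\sum X_i^2=\Delta$, and $\sum\langle Z,X_i\rangle X_i=Z$ for every tangent vector $Z$. For a word $I=(i_1,\dots,i_N)$ we write $|I|=N$ and $X_I=X_{i_1}\cdots X_{i_N}$. Recall that $L=1-\Delta$.

As usual, $\delta(\theta)\,dx$ denotes the measure $|\nabla_x\theta|^{-1}dA_{can}$ on $\Sigma_v(z)$. It is the limit of $\delta_\varepsilon(\theta)\,dx$ for an approximate identity $\delta_\varepsilon$ on $\R$, and this justifies the integrations by parts below. Explicitly,
\begin{equation}\label{eq.delta}
\int F(x)\,\delta(\theta(x,v))\,dx=\int_{\Sigma_v}F(G_v(y,u))\,(1-u^2)^{\frac{n-2}2}\,dy,\qquad u=u(y,v).
\end{equation}
For $z=0$ this is the round Funk transform $\F F(v)=\int_{\Sigma_v}F$, whose properties are recalled in the Appendix. By a \emph{coefficient} we mean a family of functions $c_z(x,v)$ on $S^n\times S^n$ that vanish unless $\langle x,v\rangle\in\operatorname{supp}\chi$.

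\subsection{Derivatives of a critical value}
The next lemma is the main point of the proof. Although $a$ is differentiated $2k$ times, the coefficients lose only $k+3$ derivatives.

\begin{lem}\label{lem.wigner}
There are coefficients $c_I$ of loss $k+3$, vanishing at $z=0$, such that
$$
L^ka(v)=\int\Big(L^k(1+f)+\sum_{|I|\leq2k}c_IX_I(1+f)\Big)\,\delta(\theta(x,v))\,dx .
$$
\end{lem}

\begin{proof}
Fix $v$ and a word $I$ of length $N\leq2k$. For $\tau\in\R^N$ put $Q_\tau=e^{\tau_NX_{i_N}}\cdots e^{\tau_1X_{i_1}}$, and let $\partial$ stand for $\partial_{\tau_1}\cdots\partial_{\tau_N}$ evaluated at $\tau=0$. Then $X_IF(x)=\partial\,[F(Q_\tau x)]$ for every function $F$.

Define $u^\tau(y)=u(Q_\tau y,Q_\tau v)$ for $y\in\Sigma_v$, so that $a(Q_\tau v)=A_v(Q_\tau^*z,u^\tau)$. By Lemma \ref{lem.u}, $u^\tau$ is balanced and is a critical point of $A_v(Q_\tau^*z,\cdot)$ among balanced functions. Let $\bar u^\tau$ be the Taylor polynomial of degree $k$ of $\tau\mapsto u^\tau$ at $\tau=0$. It is balanced too, and $\|\bar u^\tau-u^\tau\|_{C^1}=O(|\tau|^{k+1})$. Since $u^\tau$ is critical,
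$$
A_v(Q_\tau^*z,\bar u^\tau)-a(Q_\tau v)=O\big(\|\bar u^\tau-u^\tau\|_{C^1}^2\big)=O(|\tau|^{2k+2}).
$$
Applying $\partial$, we get
$$
X_Ia(v)=\int_{\Sigma_v}\partial\Big[(1+f)\big(Q_\tau G_v(y,\bar u^\tau(y))\big)\,\mathcal J_\tau(y)\Big]\,dy,
$$
where $\mathcal J_\tau$ is the Jacobian of the map $y\mapsto Q_\tau G_v(y,\bar u^\tau(y))$ into $(S^n,can+\gamma)$.

By the chain rule, the integrand is a linear form in the $2k$-jet of $1+f$ at $x=G_v(y,u(y,v))$. This form is a fixed smooth function of $(y,v)$, of the $(k+1)$-jet of $u$ at $(y,v)$ and of the $2k$-jet of $\gamma$ at $x$. So it has loss $k+3$. When $z=0$ we have $\bar u^\tau=0$ and $\mathcal J_\tau=1$, and the form is $X_I$ itself.

Now expand $L^k$ in words and use \eqref{eq.delta}. We obtain $L^ka=\int P(1+f)\,\delta(\theta)\,dx$, where $P$ is a linear form on $2k$-jets that has loss $k+3$ and equals $L^k$ when $z=0$. The $X_I$ with $|I|\leq 2k$ span the bundle of such forms. A fixed smooth linear splitting therefore writes $P-L^k=\sum c_IX_I$ as required.
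\end{proof}

\subsection{Division by $L^p$}
Put $\nu_i=\langle\nu,X_i\rangle$ and $\nu_I=\nu_{i_1}\cdots\nu_{i_N}$. Then $\nu=\sum\nu_iX_i$ and $\sum\nu_i^2=1$.

\begin{lem}\label{lem.division}
Let $|I|=N$ with $2p\leq N\leq 2k$, and let $c$ be a coefficient of loss $r$, $3\leq r<2k$, that vanishes at $z=0$. Then
$$
\int c\,X_If\,\delta(\theta)\,dx=\int\Big(\sum_{|J|=N-2p}c\,\nu_I\nu_JX_JL^pf+\sum_{|J|<N}c_JX_Jf\Big)\delta(\theta)\,dx
$$
for some coefficients $c_J$ of loss $r+1$ that vanish at $z=0$.
\end{lem}

\begin{proof}
Write $\equiv$ for equality under the integral sign, modulo terms of the kind allowed in the last sum. Since the $X_i$ span a Lie algebra, the letters of a word of length $N$ may be permuted modulo such terms. The field $Z_i=X_i-\nu_i\nu$ satisfies $Z_i\theta=0$, so
$$
\int c\,(Z_iF)\,\delta(\theta)\,dx=-\int\dv_x(cZ_i)\,F\,\delta(\theta)\,dx .
$$
With $F=X_Jf$ and $|J|=N-1$, this says that $c\,X_iX_J\equiv\sum_jc\,\nu_i\nu_jX_jX_J$. Treating each letter in turn, we find
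$$
c\,X_I\equiv c\,\nu_I\sum_{|J|=N}\nu_JX_J .
$$
As $p$ is even, the first sum in the statement is $\equiv\sum_{|J|=N-2p}c\,\nu_I\nu_JX_J(\sum X_i^2)^p$. Apply the last display to each of its terms. Because $\sum\nu_i^2=1$, the result is again $c\,\nu_I\sum_{|J|=N}\nu_JX_J$.
\end{proof}

We write $\mathcal T\gamma(v)=\frac12\int_{\Sigma_v}\tr_{\Sigma_v}\gamma$. This is an even function of $v$.

\begin{prop}\label{prop.structure}
For $z=(\gamma,f)\in U$ we have
\begin{equation}\label{eq.structure}
L^k(a_z-\omega)=K_zL^pf+R_z,
\end{equation}
where
$$
K_zF(v)=\int\Big(L^qF+\sum_{|I|\leq2q}d_IX_IF\Big)\,\delta(\theta(x,v))\,dx .
$$
The coefficients $d_I$ and the function $R$ have loss $2p$ and vanish at $z=0$. Moreover $DR(0)\cdot(\gamma,f)=L^k\mathcal T\gamma$.
\end{prop}

\begin{proof}
Start from Lemma \ref{lem.wigner}, where $L^kf=L^qL^pf$. Apply Lemma \ref{lem.division} to the terms $c_IX_If$ with $|I|=2k$, then to all terms, old and new, with $|I|=2k-1$, and so on down to $|I|=2p$. After these $2q+1$ steps all coefficients have loss $k+2q+4\leq2p$, and \eqref{eq.structure} holds with
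$$
R=\int\Big(1+c_\emptyset+\sum_{|J|<2p}c_J'X_Jf\Big)\delta(\theta)\,dx-\omega .
$$
By \eqref{eq.delta}, $R$ has loss $2p$ and $R_0=0$. The equators are minimal for $can$, so the variation of $u$ does not contribute to $Da(0)$, and $Da(0)\cdot(\gamma,f)=\F f+\mathcal T\gamma$. Since $K_0L^p=\F L^k=L^k\F$, differentiating \eqref{eq.structure} at $z=0$ gives the formula for $DR(0)$.
\end{proof}

\section{The dual transform}

We shall invert $K_z$ on the range of the dual Funk transform
$$
B_zh(x)=\int h(w)\,\delta(\theta(x,w))\,dw .
$$
For $y\in\Sigma_x$ the function $t\mapsto\theta(x,G_x(y,t))=t-u(x,G_x(y,t))$ has a single zero $t_z(y,x)$, which is simple. Hence
\begin{equation}\label{eq.B}
B_zh(x)=\int_{\Sigma_x}h\big(G_x(y,t_z(y,x))\big)\,m_z(y,x)\,dy,
\end{equation}
where $t_z$ and the density $m_z$ have loss $3$. Note that $B_0=\F$.

\subsection{Straightening two hypersurfaces}
For a function $\beta$ on $(S^n)^3$, and for a collection $b=(b_J)_{|J|\leq2q}$ of such functions, put
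$$
T_\beta h(v)=\int_{\Sigma_v}\int_{\Sigma_\xi}\beta(v,\xi,w)\,h(w)\,dw\,d\xi,\qquad
M_bh=\Big(\sum_{|J|\leq2q}T_{b_J}X_Jh\Big)_{even},
$$
where the subscript denotes the even part. Only round equators appear in these operators.

\begin{prop}\label{prop.straighten}
There is a collection $b(z)$ of loss $2p$ such that $(K_zB_zh)_{even}=M_{b(z)}h$ for all $h\in C^\infty(S^n)$.
\end{prop}

\begin{proof}
We first move the derivatives in $K_z$ onto $h$. Let $X_i$ act on the variable $x$ of $\theta(x,w)$. The field $Z=(X_i\theta)\nabla_w\theta/|\nabla_w\theta|^2$ acts on the variable $w$, has loss $3$, and satisfies $Z\theta=X_i\theta$. For a coefficient $c(x,w)$ it follows that
$$
X_i\int c\,h\,\delta(\theta(x,w))\,dw=\int\big((X_ic)\,h-\dv_w(c\,h\,Z)\big)\,\delta(\theta(x,w))\,dw .
$$
Iterate this, starting from $c=\chi(\langle x,w\rangle)$. We get $X_IB_zh=\sum_{|J|\leq|I|}\int c_{IJ}X_Jh\,\delta(\theta)\,dw$, with $c_{IJ}$ of loss $|I|+3$. Consequently
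\begin{equation}\label{eq.KB}
K_zB_zh(v)=\sum_{|J|\leq2q}\iint\beta_J(v,x,w)\,X_Jh(w)\,\delta(\theta(x,v))\,\delta(\theta(x,w))\,dw\,dx
\end{equation}
with $\beta_J$ of loss $2p$.

Next we construct $Y(v,x,w)\in\R^{n+1}$, of loss $3$ and vanishing at $z=0$, such that
\begin{equation}\label{eq.Y}
\langle Y,v\rangle=u(x,v)\quad\text{and}\quad\langle Y,w\rangle=u(x,w)\quad\text{on }(S^n)^3.
\end{equation}
Extend $u(x,\cdot)$ to $\R^{n+1}\setminus\{0\}$ so that it is constant on rays, and let $\nabla_2u$ be its Euclidean gradient. For $w\neq-v$ the vector $Y'=\int_0^1\nabla_2u(x,v+s(w-v))\,ds$ satisfies $\langle Y',w-v\rangle=u(x,w)-u(x,v)$. Therefore
$$
Y''(v,x,w)=Y'+\big(u(x,v)-\langle Y',v\rangle\big)\frac{v+w}{1+\langle v,w\rangle}
$$
solves \eqref{eq.Y} where $w\neq-v$. Since $u$ is odd in its second variable, $Y''(v,x,-w)$ solves \eqref{eq.Y} where $w\neq v$. The equations are affine in $Y$, so a fixed partition of unity glues the two solutions.

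Set $\xi=(x-Y)/|x-Y|$. The map $(v,x,w)\mapsto(v,\xi,w)$ is $C^1$-close to the identity, hence a diffeomorphism of $(S^n)^3$. It and its inverse have loss $3$. By \eqref{eq.Y},
$$
\theta(x,v)=|x-Y|\,\langle\xi,v\rangle,\qquad\theta(x,w)=|x-Y|\,\langle\xi,w\rangle .
$$
These two functions on $(S^n)^3$ have independent differentials at their common zeros, as one sees by varying $v$ and $w$. So the product of delta measures in \eqref{eq.KB} is a well defined measure on $(S^n)^3$, and it equals $|x-Y|^{-2}\delta(\langle\xi,v\rangle)\,\delta(\langle\xi,w\rangle)$. Integrate \eqref{eq.KB} against a test function of $v$ and change variables. This gives $K_zB_z=\sum T_{b_J}X_J$, where
$$
b_J=\beta_J\,|x-Y|^{-2}\,|\det(\partial\xi/\partial x)|^{-1}
$$
is regarded as a function of $(v,\xi,w)$. It has loss $2p$.
\end{proof}

\subsection{Invertibility}
We write $\|\cdot\|_s$ for the norm of the Sobolev space $H^s(S^n)$. The collection $b(0)$ is smooth, and $M_{b(0)}=\F L^q\F$. By Lemma A.1 this operator is an isomorphism $H^{s+2q}_{even}\to H^{s+n-1}_{even}$ for every $s$.

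\begin{prop}\label{prop.M}
For each integer $s\geq0$ and $b\in C^{6n+s}$, the operator
$$
M_b:H^{s+2q}_{even}\to H^{s+n-1}_{even}
$$
has norm at most $C_s\|b\|_{C^{6n+s}}$. There is $\varepsilon>0$, independent of $s$, such that it is an isomorphism if in addition $\|b-b(0)\|_{C^{6n}}<\varepsilon$.
\end{prop}

\begin{proof}
Extend $\beta\in C^{6n}((S^n)^3)$ to a $2\pi$-periodic function on $\R^{3n+3}$ of comparable norm, and expand it in a Fourier series. Then
$$
T_\beta=\sum_{\kappa\in(\mathbb Z^{n+1})^3}\hat\beta(\kappa)\,e_{\kappa_1}\F\,e_{\kappa_2}\F\,e_{\kappa_3},\qquad
|\hat\beta(\kappa)|\leq C\|\beta\|_{C^{6n}}(1+|\kappa|)^{-6n},
$$
where $e_\mu$ is multiplication by $e^{i\langle\mu,\cdot\rangle}$. This multiplication is an isometry of $L^2$. By the Leibniz rule and interpolation, it has norm at most $C(1+|\mu|)^{n-1}$ on $H^{n-1}$ and on $H^{(n-1)/2}$. Each factor $\F$ gains $(n-1)/2$ derivatives. So the term of index $\kappa$ maps $L^2$ to $H^{n-1}$ with norm at most $C\|\beta\|_{C^{6n}}(1+|\kappa|)^{-4n-2}$, which is summable because $4n+2>3n+3$. This proves the bound for $s=0$. As $M_b$ is linear in $b$, it also gives $\varepsilon>0$ such that the case $s=0$ of
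\begin{equation}\label{eq.apriori}
\|h\|_{s+2q}\leq C\|M_bh\|_{s+n-1},\qquad h\text{ smooth and even},
\end{equation}
holds with a uniform constant when $\|b-b(0)\|_{C^{6n}}<\varepsilon$.

Rotating $v,\xi,w$ simultaneously shows that $X_iT_\beta=T_\beta X_i+T_{\beta'}$, where $\beta'$ is the derivative of $\beta$ along this rotation. Also $[X_i,X_J]$ is a constant combination of words of length $|J|$. Hence
$$
X_iM_b=M_bX_i+M_{b^i},\qquad\|b^i\|_{C^{6n+s}}\leq C_s\|b\|_{C^{6n+s+1}}.
$$
The norms $\|h\|_{m+1}$ and $\|h\|_m+\sum\|X_ih\|_m$ are equivalent, so the bound on $M_b$ follows by induction on $s$. So does \eqref{eq.apriori}, with the same $\varepsilon$ and with $C$ depending on $s$ and on a bound for $\|b\|_{C^{6n+s}}$. Indeed, \eqref{eq.apriori} for $s$ gives
$$
\|X_ih\|_{s+2q}\leq C\|X_iM_bh-M_{b^i}h\|_{s+n-1}\leq C'\big(\|M_bh\|_{s+n}+\|h\|_{s+2q}\big),
$$
and it also bounds the last term. Finally, \eqref{eq.apriori} holds uniformly on the segment from $b(0)$ to $b$, so $M_b$ is an isomorphism by the method of continuity \cite[Theorem 5.2]{GT}.
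\end{proof}

\section{The fixed point map}

Shrink $U$ so that $\|b(z)-b(0)\|_{C^{6n}}<\varepsilon$ for all $z\in U$, and define
$$
h_z=M_{b(z)}^{-1}(R_z)_{even},\qquad\Phi(z)=-L^{-p}B_zh_z .
$$

\begin{prop}\label{prop.Phi}
The map $\Phi$ has the following properties.
\begin{itemize}
\item[$i)$] It is $C^1$ from $U_l$ to $C^{l+1}(S^n)$ for every finite $l\geq l_0$, and smooth from $U_\infty$ to $C^\infty(S^n)$.
\item[$ii)$] $\Phi(0)=0$ and $D\Phi(0)\cdot(\gamma,f)=-\F^{-1}\mathcal T\gamma$, where $\F^{-1}$ is the inverse on even functions.
\item[$iii)$] If $z=(\gamma,f)\in U_\infty$ and $f=\Phi(z)$, then $g_z\in\mathcal Z'$.
\end{itemize}
\end{prop}

\begin{proof}
Let $j\geq1$ and $l\geq\max(l_0,2p+6n+2j)$. Put $s=l-2p-6n-j$ and $i=s+2q-n$, so that $s\geq0$ and $j\leq i\leq l-3$. Each of the following is a $C^j$ function of $z\in U_l$:
\begin{itemize}
\item $b(z)$ and $R_z$ in $C^{6n+s}$. This follows from (C2), since they have loss $2p$.
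\item $h_z$ in $H^{s+2q}\subset C^i$. This follows from Proposition \ref{prop.M}, since $M_b$ is linear in $b$ and inversion of bounded operators is smooth.
\item $B_zh_z$ in $C^{i-j}$. Indeed, by \eqref{eq.B} and (C1) the function $(z,h,x)\mapsto B_zh(x)$ is $C^i$ on $U_l\times C^i(S^n)\times S^n$, and (C2) applies.
\item $\Phi(z)$ in $H^{i-j+2p}\subset C^{i-j+2p-n}$.
\end{itemize}
The last exponent is $l+2q-8n-2j=l+2n-2j$. For $j=1$ every $l\geq l_0$ is allowed, and the exponent exceeds $l+1$. For any fixed $j$ it tends to infinity with $l$. This proves $i)$.

Since $R_0=0$, we have $\Phi(0)=0$, and Proposition \ref{prop.structure} gives
$$
D\Phi(0)\cdot(\gamma,f)=-L^{-p}\F(\F L^q\F)^{-1}L^k\mathcal T\gamma=-\F^{-1}\mathcal T\gamma .
$$

In $iii)$, $h_z$ is smooth and $L^pf=-B_zh_z$. By Proposition \ref{prop.straighten},
$$
(K_zL^pf)_{even}=-M_{b(z)}h_z=-(R_z)_{even}.
$$
The left side of \eqref{eq.structure} is even, so it vanishes. As $L$ is injective, $a_z\equiv\omega$, and Proposition \ref{prop.criterion} applies.
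\end{proof}

\section{Proofs of the theorems}

\subsection{Proof of Theorem B}
By Proposition \ref{prop.Phi}, $\Phi:U\to C^{l_0}(S^n)$ is $C^1$, with $\Phi(0)=0$ and $D_f\Phi(0)=0$. The Implicit Function Theorem gives an open neighborhood $V'$ of zero in the space of $C^{l_0+2k}$ tensors and a $C^1$ map $f:V'\to C^{l_0}(S^n)$ such that $(\gamma,f(\gamma))\in U$ and
\begin{equation}\label{eq.fixed}
f(\gamma)=\Phi(\gamma,f(\gamma)),\qquad f(0)=0,\qquad Df(0)=-\F^{-1}\mathcal T .
\end{equation}
We may assume that $N_\gamma=D_f\Phi(\gamma,f(\gamma))$ has norm less than $1$ on $C^{l_0}$. Let $V$ be the set of smooth tensors in $V'$.

If $f$ is $C^1$ from $V'\cap C^{l+2k}$ to $C^l$, then by \eqref{eq.fixed} and Proposition \ref{prop.Phi} $i)$ it is $C^1$ from the same set to $C^{l+1}$. By induction, $f$ is a $C^1$ map $V\to C^\infty(S^n)$. Proposition \ref{prop.Phi} $iii)$ now shows that the metrics in Theorem B belong to $\mathcal Z'$, and \eqref{eq.fixed} gives the assertion about $Df(0)$.

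It remains to show that $f$ is smooth on $V$. For each $l\geq l_0$, the operator $N_\gamma:C^l\to C^{l+1}$ is bounded and norm-continuous in $\gamma\in V$. If $F\in C^{l_0}$ and $F-N_\gamma F\in C^l$, then $F\in C^l$, by gaining one derivative at a time. Hence $S_\gamma=(1-N_\gamma)^{-1}$ exists on every $C^l$ and is norm-continuous in $\gamma$. Differentiating \eqref{eq.fixed}, we get
\begin{equation}\label{eq.Df}
Df(\gamma)\cdot\dot\gamma=S_\gamma\big(D_\gamma\Phi(\gamma,f(\gamma))\cdot\dot\gamma\big).
\end{equation}
Suppose that $f:V\to C^\infty$ is $C^j$, $j\geq1$. Then so is $(\gamma,F)\mapsto N_\gamma F$ on $V\times C^\infty$. The identity $S_{\gamma'}-S_\gamma=S_{\gamma'}(N_{\gamma'}-N_\gamma)S_\gamma$ shows that $(\gamma,F)\mapsto S_\gamma F$ has $\gamma$-derivative $S_\gamma(DN_\gamma\cdot\dot\gamma)S_\gamma F$. By this formula, if the map $(\gamma,F)\mapsto S_\gamma F$ is $C^i$ with $0\leq i<j$, then it is $C^{i+1}$. So it is $C^j$, and \eqref{eq.Df} shows that $f$ is $C^{j+1}$. \qed

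\subsection{Proof of Theorem A}
Put $\gamma(\psi)=(e^{2\psi}-1)\,can$, and let $W$ be the set of smooth odd $\psi$ with $\gamma(\psi)\in V$. Define
$$
\varrho(\psi)=\psi+\frac1{n-1}\log\big(1+f(\gamma(\psi))\big),\qquad\lambda(\psi)=e^{2\varrho(\psi)}can .
$$
By Theorem B these maps are smooth, $\varrho(0)=0$ and $\lambda(\psi)\in\mathcal Z'$. We have $D\gamma(0)\cdot\psi=2\psi\,can$, and an odd function has zero integral over every equator. Hence $Df(0)\cdot(2\psi\,can)=0$, so $D\varrho(0)\cdot\psi=\psi$ and $D\lambda(0)\cdot\psi=2\psi\,can$. The required path is $\rho(t)=\varrho(t\dot\rho)$. \qed

\subsection{Proof of Theorem C}
Put $\lambda(h)=(1+f(h))^{2/(n-1)}(can+h)$. By Theorem B it suffices to check that $\mathcal Th=0$, which we do as in \cite{AMN}. The term $\psi\,can$ was treated above. Next, $\mathcal T(\mathcal L_Xcan)(v)$ is the first variation of the area of $\Sigma_v$ along $X$, which is zero. Finally, $\ell=\langle\cdot,v\rangle$ has Hessian $-\ell\,can$, so the one-form $\overline h(\nabla\ell,\cdot)$ is divergence-free. Its flux through $\Sigma_v$ therefore vanishes, and this flux is $\int_{\Sigma_v}\overline h(v,v)=-2\mathcal T\overline h(v)$. \qed

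\section*{Appendix. The round Funk transform}

The following fact is classical; see \cite[Section 4]{Str}.

\begin{lemA1}
The transform $\F$ commutes with $L$, annihilates odd functions, and is an isomorphism $H^s_{even}(S^n)\to H^{s+(n-1)/2}_{even}(S^n)$ for every real $s$.
\end{lemA1}

\begin{proof}
Since $\F$ commutes with $O(n+1)$, it acts by a scalar on the spherical harmonics of degree $d$. Evaluating on a zonal harmonic shows that this scalar is $\omega P_d(0)$, where $P_d$ is the Gegenbauer polynomial of $S^n$ normalized by $P_d(1)=1$. It vanishes for odd $d$, while
$$
P_{2m}(0)=(-1)^m\,\frac{\Gamma(\frac n2)\,\Gamma(m+\frac12)}{\Gamma(\frac12)\,\Gamma(m+\frac n2)} .
$$
By Stirling's formula, $|P_{2m}(0)|$ lies between two positive multiples of $(1+m)^{-(n-1)/2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMR} R. Abraham, J. E. Marsden and T. Ratiu, \emph{Manifolds, tensor analysis, and applications}, 2nd ed., Springer, 1988.

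\bibitem{AS} T. Alazard and C. Shao, \emph{KAM via standard fixed point theorems}, arXiv:2312.13971.

\bibitem{AG} L. Ambrozio and D. Guajardo, \emph{Equivariant constructions of spheres with Zoll families of minimal spheres}, arXiv preprint, 2025.

\bibitem{AMN} L. Ambrozio, F. C. Marques and A. Neves, \emph{Riemannian metrics on the sphere with Zoll families of minimal hypersurfaces}, J. Differential Geom. (2025); arXiv:2112.01448.

\bibitem{BP} J. Bohr and G. P. Paternain, \emph{Zoll magnetic structures and ruled surfaces}, arXiv:2606.25173.

\bibitem{Fun} P. Funk, \emph{\"Uber Fl\"achen mit lauter geschlossenen geod\"atischen Linien}, Math. Ann. 74 (1913), 278--300.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{Gon} X. Gonze, \emph{Perturbation expansion of variational principles at arbitrary order}, Phys. Rev. A 52 (1995), 1086--1095.

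\bibitem{Gui} V. Guillemin, \emph{The Radon transform on Zoll surfaces}, Advances in Math. 22 (1976), 85--119.

\bibitem{Gun} M. G\"unther, \emph{On the perturbation problem associated to isometric embeddings of Riemannian manifolds}, Ann. Global Anal. Geom. 7 (1989), 69--77.

\bibitem{Ham} R. S. Hamilton, \emph{The inverse function theorem of Nash and Moser}, Bull. Amer. Math. Soc. 7 (1982), 65--222.

\bibitem{Hor1} L. H\"ormander, \emph{Fourier integral operators. I}, Acta Math. 127 (1971), 79--183.

\bibitem{Hor2} L. H\"ormander, \emph{The Nash--Moser theorem and paradifferential operators}, in: Analysis, et cetera, Academic Press, 1990, 429--449.

\bibitem{Irw} M. C. Irwin, \emph{On the smoothness of the composition map}, Quart. J. Math. Oxford 23 (1972), 113--133.

\bibitem{Lan} C. Lange, \emph{Rigidity and deformations of Besse families of minimal hypersurfaces}, arXiv:2610.33261.

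\bibitem{LM} C. LeBrun and L. J. Mason, \emph{Zoll manifolds and complex surfaces}, J. Differential Geom. 61 (2002), 453--535.

\bibitem{Str} R. S. Strichartz, \emph{$L^p$ estimates for Radon transforms in Euclidean and non-Euclidean spaces}, Duke Math. J. 48 (1981), 699--727.

\bibitem{Whi} B. White, \emph{The space of minimal submanifolds for varying Riemannian metrics}, Indiana Univ. Math. J. 40 (1991), 161--200.

\bibitem{Zol} O. Zoll, \emph{\"Uber Fl\"achen mit Scharen geschlossener geod\"atischer Linien}, Math. Ann. 57 (1903), 108--133.

\end{thebibliography}

\end{document}
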